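\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\aut}{\mathcal{X}}
\newcommand{\seams}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pad}[1]{\langle #1 \rangle}

\begin{document}

\title{An unrecognisable open 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    A topological automaton is a finite set of instructions for
    assembling a manifold from infinitely many copies of a few compact
    pieces. Maillot introduced these automata in order to pose the
    homeomorphism problem for open manifolds, and he solved the resulting
    problem in dimension two. In dimensions four and above it is
    undecidable by Markov's theorem. Dimension three, where closed
    orientable manifolds can be classified algorithmically, has remained open.

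    We show that the problem is undecidable in dimension three. Indeed,
    there is a single orientable open 3-manifold, itself given by an
    automaton, that no algorithm can recognise. The proof uses manifolds
    whose ends are rigid, but whose compact stages are merely
    connected sums of a few standard summands. The pattern in which these
    summands meet the ends records a word in a monoid, and two such
    manifolds are homeomorphic precisely when their words represent the
    same element.
\end{abstract}

\maketitle

\section{Introduction}

For closed manifolds, the limits of algorithmic classification lie
between dimensions three and four. As a consequence of
geometrisation, one can decide whether two closed orientable 3-manifolds
are homeomorphic \cite{kuperberg}. In every higher dimension this is
impossible, as shown by Markov \cite{markov}.

For open manifolds one must first agree on the input, since there are
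uncountably many of them. If we allow any infinite triangulation that is
printed by a computer program, then the halting problem can be written
directly into the manifold and nothing is decidable, even for surfaces.
Maillot \cite{maillot-surfaces} proposed a much more restrictive model,
the \emph{topological automaton}. Here we are given finitely many compact
manifolds, along with a fixed instruction for each free boundary component
that says which of these manifolds to attach next. In dimension three this
model describes all closed manifolds, all interiors of compact manifolds,
and classical wild examples such as the Whitehead manifold \cite{whitehead}.

Maillot proved that the homeomorphism problem for automata is decidable
in dimension two \cite{maillot-surfaces}. Since closed manifolds are
included, it is undecidable in dimensions four and above. This leaves
dimension three. There is some reason to expect an algorithm here: an
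automaton has no memory with which to carry out a computation, and each
finite stage of the construction is a compact 3-manifold.

In this paper we settle the three-dimensional case in the negative. Our
main result (Theorem~\ref{t-main}) is that
\emph{there is an orientable open 3-manifold $M_*$, given by a
topological automaton, for which no algorithm can decide whether a given
automaton describes a manifold homeomorphic to $M_*$.}
The inputs that we use all have the same repeating parts, and differ only
in the compact manifold from which the construction starts.

The idea is to separate what can be seen from infinity from what can be
seen in a compact set. Outside its initial piece, each of our manifolds
is a union of irreducible atoroidal pieces glued along tori, and a
homeomorphism must respect this structure near infinity. However, when we
assemble the same pieces outwards from the initial piece, each one meets
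a solid torus that undoes its knotting. Every compact stage is therefore a
connected sum of a few standard summands. It retains no record of the order
in which it was built, but it does record which pairs of boundary tori
are joined by a product $T^2\times I$. These products act as wires in a
finite diagram, and attaching one more piece rewrites that diagram.

In Section~\ref{s-expand} we build these manifolds for an arbitrary system
of rewriting rules. The key result is Lemma~\ref{l-expand} (the
\emph{expansion lemma}), which computes the effect of a single step. In
Section~\ref{s-rigid} we show that any homeomorphism can be traced back to
finitely many such steps. This yields an exact combinatorial criterion for
two of our manifolds to be homeomorphic (Corollary~\ref{c-criterion}).

In Section~\ref{s-words} we apply this criterion to the word problem. An
automaton gives us only one rule for each letter, and so we are confined
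to monoids whose relations have the form $a=h(a)$. We show that such
monoids can nevertheless simulate any finitely presented group, and
the main theorem follows.

Several ingredients have a history. Open 3-manifolds that keep acquiring
reducing spheres, but that have no locally finite decomposition into
primes, were constructed by Scott \cite{scott} and Maillot
\cite{maillot-canonical}. The strategy of distinguishing wild objects by
matching the deep stages of their defining sequences goes back to Sher
\cite{sher}; see also the classification of Bing--Whitehead Cantor sets by
Garity, Repov\v{s}, Wright and \v{Z}eljko \cite{grwz}. Our supply of rigid
pieces comes from Myers \cite{myers}. The rewriting rules are a form of
context-free graph replacement, similar to the replacement systems of Belk
and Forrest \cite{belk-forrest}. On the algebraic side we use an
observation of Green \cite{green} on subgroups of semigroups, together
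with the overlap argument that is familiar from Adian's study of special
monoids \cite{adian}.

Our manifolds are reducible and have infinitely many ends. In particular,
we do not settle the homeomorphism problem for the smaller class of
one-ended manifolds studied in \cite{maillot-oneended}, which Maillot
suggests may well be decidable.

\subsection{Preliminaries}

We work in the piecewise linear category. By Moise's theorem \cite{moise},
this does not affect which 3-manifolds are homeomorphic. For standard
facts on incompressible surfaces we refer to \cite{jaco}.

\begin{defn}[Maillot \cite{maillot-surfaces}] \label{d-automaton}
    A \emph{topological 3-automaton} $\aut$ consists of:
    \begin{itemize}
        \item compact connected triangulated 3-manifolds $X_0,\ldots,X_p$,
        called \emph{states};
        \item for each $k\geq 1$, a component $C_k$ of $\partial X_k$,
        called \emph{incoming} (all other boundary components of the
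        states are \emph{outgoing});
        \item for each outgoing component of each $X_k$, a simplicial
        homeomorphism onto some $C_l$ with $l\geq k$, called an \emph{arrow}.
    \end{itemize}
    The manifold $M(\aut)$ is obtained by starting with $X_0$, attaching a
    fresh copy of a state to each outgoing boundary component as its arrow
    dictates, and repeating this indefinitely.
\end{defn}

Note the condition $l\geq k$: a state may call itself, but two distinct
states may not call each other. We respect this restriction throughout.

We call a compact connected orientable 3-manifold \emph{simple} if it is
irreducible, its boundary is a non-empty union of incompressible tori, and
every incompressible torus or properly embedded incompressible annulus in
it is boundary parallel. We need the following special case of
\cite[Theorem~1.1]{myers}. Note that $V$ is allowed to be reducible and to
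have compressible boundary.

\begin{theorem}[Myers \cite{myers}] \label{t-myers}
    Let $V$ be a compact connected orientable 3-manifold whose boundary
    consists of tori. Then every knot in $V$ is homotopic to a knot whose
    exterior is simple.
\end{theorem}

Fix an oriented torus $T=S^1\times S^1$. A \emph{marked manifold} is a
compact oriented 3-manifold in which each boundary component is identified
with $T$. A boundary component is \emph{positive} if this identification
respects the boundary orientation, and \emph{negative} otherwise. Whenever
we glue marked manifolds, we glue a positive torus to a negative torus
using the identity map of $T$. Two marked manifolds with correspondingly
labelled boundary components are \emph{isomorphic} if some
orientation-preserving homeomorphism between them respects both the labels
and the identifications with $T$.

We use three kinds of marked manifold, which we call \emph{standard summands}:
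\begin{itemize}
    \item a \emph{wire} is the product $T\times[0,1]$, with one positive
    and one negative end;
    \item a \emph{cap} is the solid torus $S^1\times D^2$, with either
    orientation;
    \item an \emph{anchor} is the exterior of the trefoil knot, with a
    fixed marking for which its boundary is negative.
\end{itemize}
Gluing one end of a wire to a standard summand simply adds a collar, and
so returns the same standard summand.

A \emph{tubing} of an oriented 3-manifold removes two disjoint balls from
its interior and identifies the resulting spheres, compatibly with the
orientation. Connected sums of marked manifolds are well defined up to
isomorphism, and we have the following standard fact:
\begin{quote}
    $(*)$ If $k$ tubings turn a marked manifold with $c$ components into a
    connected manifold, then the result is isomorphic to the connected sum
    of these $c$ components with $k-c+1$ copies of $S^2\times S^1$.
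\end{quote}

Finally, our source of undecidability is the theorem of Novikov
\cite{novikov} and Boone \cite{boone}: there is a finitely presented
group for which no algorithm can decide whether a given word in the
generators represents the identity.

\section{The expansion lemma} \label{s-expand}

In this section we describe a simple kind of rewriting system, and we show
how to imitate its rules by gluing 3-manifolds along tori.

\begin{defn} \label{d-wiring}
    Consider a finite totally ordered set of \emph{types}, where each type
    $\tau$ has a finite (possibly empty) set $P(\tau)$ of \emph{ports},
    and each port is either positive or negative.

    A \emph{diagram} is a finite non-empty set of \emph{nodes}, each of
    which has a type and carries its own copy of the ports of that type.
    Each port of each node is either \emph{capped}, or \emph{wired} to
    exactly one port of the opposite sign, or (if it is negative)
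    \emph{anchored}. A \emph{partial diagram} is defined in the same way,
    except that some ports may be left \emph{free}. An \emph{isomorphism}
    of diagrams is a type-preserving bijection between their nodes that
    respects what is done at every port.

    A \emph{wiring system} assigns to each type $\tau$ a partial diagram
    $R_\tau$, called its \emph{rule}, together with a sign-preserving
    bijection between $P(\tau)$ and the free ports of $R_\tau$. We require
    that every node of $R_\tau$ has type $\geq\tau$.

    To \emph{expand} a node $x$ of type $\tau$ in a diagram, we replace
    $x$ with a fresh copy of $R_\tau$. Whatever was attached to a port of
    $x$ is now attached to the corresponding free port of $R_\tau$. An
    \emph{expansion} of a diagram $D$ is any diagram obtained from $D$ by
    zero or more such moves.
\end{defn}

For the remainder of this section and the next, we fix a wiring system.

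\subsection*{The manifold of a diagram}
For each type $\tau$, let $I(\tau)=P(\tau)\sqcup\{0\}$, and let
$n_\tau=2|I(\tau)|$. A node $x$ of type $\tau$ will be represented by
$n_\tau$ boundary tori, arranged in pairs $(x,i)$ and $(x,i)^*$ for
$i\in I(\tau)$. For each $p\in P(\tau)$ the torus $(x,p)$ represents the
port $p$, and has the same sign. The remaining tori $(x,0)$ and $(x,i)^*$
are called \emph{auxiliary}, and are all positive.

Given a diagram $D$ and an integer $r\geq 0$, we define the marked manifold
$Y(D,r)$ to be the connected sum of:
\begin{itemize}
    \item a wire for each wired pair of ports, a cap for each capped port,
    and an anchor for each anchored port;
    \item a cap for each auxiliary torus of each node;
    \item $r$ copies of $S^2\times S^1$.
\end{itemize}
Its boundary components are precisely the tori of the nodes of $D$.

\subsection*{The block of a rule}
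For each type $\tau$ we construct a marked manifold $B_\tau$, called a
\emph{block}, in three steps.
\begin{enumerate}
    \item We build a marked manifold $V_\tau$ from the rule $R_\tau$ in the
    same way that we built $Y(D,0)$ from $D$, with one addition. At the
    free port corresponding to $p\in P(\tau)$ we use a wire, one end of
    which is the torus for that free port, and the other end of which we
    label $p$. The boundary tori of $V_\tau$ that belong to nodes of
    $R_\tau$ are called \emph{outputs}.

    \item Using Theorem~\ref{t-myers}, we choose a knot in $V_\tau$ with
    simple exterior $Z_\tau$. We call $Z_\tau$ the \emph{hub}. We label
    the new boundary torus $0$, and we give it a negative marking for which
    gluing on a cap restores $V_\tau$. The hub now has one boundary torus
    for each $i\in I(\tau)$, in addition to the outputs.

    \item For each $i\in I(\tau)$ we choose a knot in a wire with simple
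    exterior $Q_{\tau,i}$. We call $Q_{\tau,i}$ a \emph{tag}. We label the
    new boundary torus $i^*$, and we give it a negative marking for which
    gluing on a cap restores the wire. We then glue the appropriate end of
    this knotted wire to the torus $i$ of the hub, and pass the label $i$
    to its other end.
\end{enumerate}
The block $B_\tau$ is the union of the hub and its tags. Its boundary
consists of the outputs, all of which lie on the hub, and the $n_\tau$ tori
$i$ and $i^*$, which lie on the tags and which we call \emph{inputs}. For a
node $x$ of type $\tau$, the inputs $i$ and $i^*$ have the opposite signs
to $(x,i)$ and $(x,i)^*$. We can therefore \emph{attach $B_\tau$ at $x$} by
gluing each input to the corresponding torus of $x$.

We choose the tags so that, over all $\tau$ and $i$,
\emph{no two tags are homeomorphic, and no tag is homeomorphic to a hub}.
This is possible because there are infinitely many homeomorphism types to
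choose from. Indeed, for each $k\geq 2$, Theorem~\ref{t-myers} gives a knot
$K$ in $T\times[0,1]$ that represents $k$ times a primitive homology class
and has simple exterior $Q$. If $S\subset\partial Q$ is the torus
surrounding $K$, then the cokernel of $H_1(S)\to H_1(Q)$ is
$\Z\oplus\Z/k\Z$. Since $Q$ has only three boundary components, each
homeomorphism type arises for at most three values of $k$.

Although the blocks are complicated, their effect on $Y(D,r)$ is not.

\begin{lemma}[Expansion lemma] \label{l-expand}
    Let $x$ be a node of type $\tau$ in a diagram $D$, and let $D'$ be
    obtained from $D$ by expanding $x$. Then attaching $B_\tau$ to $Y(D,r)$
    at $x$ gives a marked manifold isomorphic to $Y(D',r+n_\tau-1)$.
\end{lemma}

\begin{proof}
    Suppose that $Y(D,r)$ and $V_\tau$ are built from $a$ and $b$ standard
    summands respectively. Then $Y(D,r)$ is obtained from the disjoint
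    union of its standard summands by $a-1+r$ tubings. These take place
    away from the boundary, and so we may attach $B_\tau$ first and perform
    the tubings afterwards.

    We begin with the auxiliary tori of $x$. Each of these bounds its own
    cap. The caps on the inputs $i^*$ turn the tags back into wires, and
    the cap on the input $0$ then turns the hub back into $V_\tau$. This
    step absorbs $n_\tau-|P(\tau)|$ of the $a$ summands. The manifold
    $V_\tau$ is in turn obtained from its own $b$ standard summands by
    $b-1$ tubings, which we also postpone.

    It remains to glue along the ports of $x$. For each $p\in P(\tau)$, the
    torus $(x,p)$ is glued to one end of a wire of $V_\tau$, whose other
    end is the corresponding free port of $R_\tau$. Different ports use
    different wires. Each such gluing therefore absorbs one wire as a
    collar, and transfers whatever was attached at $(x,p)$ to the
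    corresponding free port.

    We are left with exactly the standard summands of $D'$, and there are
    $a+b-n_\tau$ of them. Performing the $a+b-2+r$ postponed tubings gives
    a connected manifold. By $(*)$, this is the connected sum of these
    summands with
    \[ (a+b-2+r)-(a+b-n_\tau)+1 = r+n_\tau-1 \]
    copies of $S^2\times S^1$.
\end{proof}

We now define the open manifold $M(D,r)$ by starting with $Y(D,r)$,
attaching a block at every node, attaching a block at every node that this
creates, and so on. We write $M(D)=M(D,0)$.

The blocks of $M(D,r)$ are indexed by the vertices of a locally finite
forest. Its roots are the nodes of $D$, and the children of a node of type
$\tau$ are the nodes of a copy of $R_\tau$. We write $B_x$ for the block
attached at $x$, and $Z_x$ and $Q_{x,i}$ for its hub and tags. If $F$ is a
finite set of vertices that is closed under taking parents, then expanding
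the nodes of $F$ gives an expansion $D_F$ of $D$. By repeated use of
Lemma~\ref{l-expand}, the compact submanifold
\[ Y_F = Y(D,r)\cup\bigcup_{x\in F}B_x \]
is isomorphic to $Y(D_F,r')$, where $r'$ is $r$ plus the sum of $n_\tau-1$
over the nodes of $F$. Extending this isomorphism by the identity on all
remaining blocks, we obtain a homeomorphism
\begin{equation} \label{e-expand}
    M(D,r)\cong M(D_F,r').
\end{equation}

Our blocks are attached along several tori at once, whereas
Definition~\ref{d-automaton} asks for a single connected surface. This is
easily arranged.

\begin{lemma} \label{l-automaton}
    For a fixed wiring system, there is an algorithm that takes a diagram
    $D$ and outputs a topological 3-automaton $\aut_D$ with
    $M(\aut_D)\cong M(D)$. Only the initial state of $\aut_D$ and the
    arrows leaving it depend on $D$.
\end{lemma}

\begin{proof}
    In each $B_\tau$, choose $n_\tau-1$ disjoint properly embedded arcs
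    whose union with the inputs is connected. Let $N_\tau$ be a regular
    neighbourhood of this union. The frontier $C_\tau$ of $N_\tau$ is a
    closed connected surface, and the closure $B_\tau^\circ$ of
    $B_\tau\setminus N_\tau$ is connected, with boundary consisting of
    $C_\tau$ and the outputs.

    Define the state $X_\tau$ by starting with $B_\tau^\circ$ and, for each
    node of $R_\tau$ of type $\sigma$, gluing a copy of $N_\sigma$ to the
    tori of that node. The incoming boundary of $X_\tau$ is $C_\tau$. Each
    node of type $\sigma$ contributes an outgoing copy of $C_\sigma$, whose
    arrow is the identity map onto $C_\sigma\subset\partial X_\sigma$.
    Since $\sigma\geq\tau$, these arrows satisfy the ordering condition.
    Likewise, define the initial state $X_0$ by gluing a copy of $N_\sigma$
    to $Y(D,0)$ at each node of $D$ of type $\sigma$. The resulting
    automaton assembles exactly the manifold $M(D)$.

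    Fix triangulations of $T$ and of the surfaces $C_\tau$, and extend these
    over the standard summands and the manifolds $N_\tau$ and
    $B_\tau^\circ$, finely enough that all of our gluings give simplicial
    complexes. This is a finite amount of data that does not depend on
    $D$. We can then triangulate $X_0$ by gluing copies of these fixed
    complexes together, forming each connected sum by deleting two
    interior tetrahedra.
\end{proof}

\section{Rigidity at infinity} \label{s-rigid}

We now show that expansion is essentially the only way in which two of our
manifolds can be homeomorphic.

We refer to the hubs and tags of $M(D,r)$ as \emph{pieces}, and to their
boundary tori as \emph{seams}. Let $E_d$ denote the union of all blocks at
depth $\geq d$ in the forest, where the roots have depth zero, and let
$E=E_0$. Since the pieces are irreducible with incompressible boundary, $E$
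is irreducible. Moreover, every seam, every piece and every component of
every $E_d$ is $\pi_1$-injective in $E$. None of this need be true in
$M(D,r)$ itself, and so we take care to work within $E$.

Every piece has at least three boundary tori, and so its first Betti number
is at least three. In particular, no piece is homeomorphic to $T\times[0,1]$,
and no piece has a fundamental group that embeds in $\Z^2$.

\begin{lemma} \label{l-rigid}
    Suppose that $M=M(D,r)$ and $M'=M(D',r')$ are homeomorphic. Then there
    is a depth $d$ and a homeomorphism $f\colon M\to M'$ with the following
    property. For each node $x$ at depth $d$, there is a node $x'$ of the
    same type $\tau$ in the forest of $M'$ such that $f(Z_x)=Z_{x'}$, and
    $f(Q_{x,i})=Q_{x',i}$ for all $i\in I(\tau)$.
\end{lemma}

\begin{proof}
    Let $f$ be any homeomorphism, and use primes to denote objects in $M'$.
    Every compact subset of $M$ misses $E_d$ for large $d$, and the
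    complement of $E_d$ has compact closure; the same is true in $M'$. We
    can therefore choose $d'$ and then $d$ so that
    \[ f(E_d)\subset \operatorname{int} E'_{d'}
       \quad\text{and}\quad E'_{d'}\subset f(E). \]
    Let $\seams$ be the finite union of all boundary tori of pieces in
    blocks at depth $d$. Each torus of $f(\seams)$ is $\pi_1$-injective in
    $f(E)$. It is therefore $\pi_1$-injective in the smaller manifold
    $E'_{d'}$, and hence also in $E'$.

    \emph{Our first step is to move $f(\seams)$ close to the seams of $M'$.}
    Using a compactly supported isotopy in the interior of $E'$, make
    $f(\seams)$ transverse to the seams with as few curves of intersection
    as possible. Since $E'$ is irreducible and all of these tori are
    incompressible, the usual innermost disc argument shows that each curve
    is essential in both tori that contain it. If any curves remain, they
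    cut the tori that they lie on into incompressible annuli, properly
    embedded in the pieces. These annuli are boundary parallel, and pushing
    an outermost one across its seam reduces the number of curves.
    Hence there are no curves at all. Each torus of $f(\seams)$ now lies
    inside a piece, and so is parallel to a seam. After a further isotopy,
    each is a level torus in a thin product neighbourhood of a seam.

    No two tori of $f(\seams)$ lie in the same product neighbourhood.
    Otherwise some component of $M$ cut along $\seams$ would be a product
    $T\times[0,1]$. However, each such component is either a piece, or
    non-compact, or the manifold $Y_F$ where $F$ consists of all nodes at
    depth $<d$. The last of these has compressible boundary, because it has
    caps amongst its summands. None of them is a product. A final isotopy
    in $M'$ therefore carries each torus of $f(\seams)$ onto a seam.

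    \emph{Next we show that pieces map to pieces.}
    Let $Q$ be a piece in a block at depth $d$. Its image $f(Q)$ is a
    compact connected submanifold of $E'$ bounded by seams, and so is a
    union of pieces. Suppose there were a seam in the interior of $f(Q)$.
    This seam is incompressible and $Q$ is simple, and so it cuts off a
    product $T\times[0,1]$ from $f(Q)$. This product contains a piece of
    $M'$, whose fundamental group then embeds in $\Z^2$, a contradiction.
    Therefore $f(Q)$ is a single piece.

    \emph{Finally we show that blocks map to blocks.}
    Let $x$ be a node of type $\tau$ at depth $d$. By our choice of tags,
    $f(Z_x)$ is a hub $Z_{x'}$, and for each $i\in I(\tau)$ we have
    $f(Q_{x,i})=Q_{y,i}$ for some node $y$ of type $\tau$, which might
    depend on $i$. Now $Q_{y,i}$ meets its own hub $Z_y$ in exactly one
    torus. It meets the hub of the parent of $y$ (if there is one) in
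    exactly two tori, and it meets no other hub. Since $Q_{x,i}$ meets $Z_x$
    in exactly one torus, we must have $y=x'$. As $I(\tau)$ is non-empty,
    this also shows that $x'$ has type $\tau$.
\end{proof}

\begin{lemma} \label{l-common}
    If $M(D,r)$ and $M(D',r')$ are homeomorphic, then some expansion of $D$
    is isomorphic to some expansion of $D'$.
\end{lemma}

\begin{proof}
    Let $d$, $f$ and $x\mapsto x'$ be as in Lemma~\ref{l-rigid}, and let $F$
    be the set of nodes of $M$ at depth $<d$. The boundary of $Y_F$
    consists of the inputs of the blocks $B_x$ at depth $d$. Hence
    $f(Y_F)$ is a compact connected submanifold of $M'$ whose boundary
    consists of the inputs of the blocks $B_{x'}$, and it meets each of these
    inputs from the side opposite to $B_{x'}$.

    The inputs of $B_{x'}$ together separate the blocks of $x'$ and its
    descendants from the rest of $M'$. Therefore $f(Y_F)$ lies outside all
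    of these subtrees of blocks, and no $x'$ is a proper descendant of
    another. The complement of these subtrees is connected, and so its
    closure is precisely $f(Y_F)$. Since $f(Y_F)$ is compact, it follows
    that $f(Y_F)=Y'_{F'}$ for some finite set $F'$ that is closed under
    taking parents.

    Thus $x\mapsto x'$ is a type-preserving bijection from the nodes of
    $D_F$ to the nodes of $D'_{F'}$. Moreover, $f$ restricts to a
    homeomorphism $Y_F\to Y'_{F'}$ that carries each unordered pair of tori
    $\{(x,i),(x,i)^*\}$ to the pair $\{(x',i),(x',i)^*\}$.

    Both $Y_F$ and $Y'_{F'}$ are connected sums of standard summands and
    copies of $S^2\times S^1$. In any such manifold $Y$, the first homology
    is the direct sum of the first homologies of the summands, and the
    fundamental group is the corresponding free product. We can therefore
    recognise the role of each boundary torus $S$:
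    \begin{itemize}
        \item $S$ belongs to a cap if and only if it is compressible;
        \item $S$ belongs to a wire if and only if $H_1(S)\to H_1(Y)$ is
        injective, and two such tori belong to the same wire if and only if
        these maps have the same image;
        \item otherwise $S$ belongs to an anchor.
    \end{itemize}
    All of these properties are preserved by $f$. The tori $(x,p)^*$ and
    $(x',p)^*$ always belong to caps. So if the port $p$ of $x$ is not
    capped then $f$ must carry $(x,p)$ to $(x',p)$, and if it is capped then
    so is the port $p$ of $x'$. It follows that $x\mapsto x'$ respects caps,
    wires and anchors; that is, it is an isomorphism from $D_F$ to $D'_{F'}$.
\end{proof}

For the converse we must deal with the number of $S^2\times S^1$ summands,
which depends on how a diagram was reached. We call a type \emph{idle} if
it has no ports, and its rule consists of a single node of the same type.
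Expanding an idle node does not change the diagram. However, an idle type
has $n_\tau=2$, and so this move adds exactly one $S^2\times S^1$ summand.

\begin{corollary} \label{c-criterion}
    Let $D$ and $D'$ be diagrams that each contain an idle node. Then $M(D)$
    and $M(D')$ are homeomorphic if and only if some expansion of $D$ is
    isomorphic to some expansion of $D'$.
\end{corollary}

\begin{proof}
    One direction is Lemma~\ref{l-common}. For the other, suppose that $D$
    and $D'$ both have expansions isomorphic to $D''$. By \eqref{e-expand}
    we have $M(D)\cong M(D'',r)$ and $M(D')\cong M(D'',r')$ for some $r$ and
    $r'$. The diagram $D''$ still contains an idle node, and so
    \eqref{e-expand} also gives $M(D'',s)\cong M(D'',s+1)$ for every
    $s\geq 0$. Hence $M(D)\cong M(D')$.
\end{proof}

\section{Encoding the word problem} \label{s-words}

A \emph{substitution} on a finite alphabet $A$ is a map $h$ that assigns a
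non-empty word $h(a)$ over $A$ to each letter $a\in A$. We write $\Pi_h$ for
the monoid with generators $A$ and relations $a=h(a)$ for all $a\in A$. In
this section we first encode $\Pi_h$ using 3-manifolds, and then encode an
arbitrary finitely presented group using $\Pi_h$.

The obvious wiring system for $\Pi_h$ would have one type for each letter.
This is not allowed in general, since two letters might each appear in the
other's substitution. Instead we use a single type for all letters, and we
record the letter by the choice of ports. Expanding such a node produces
some unwanted extra nodes, and we add further types whose only purpose is
to make these harmless.

\begin{lemma} \label{l-encode}
    For every substitution $h$ there is a wiring system, and a computable
    assignment of a diagram $D(w)$ to each non-empty word $w$, such that
    $M(D(u))\cong M(D(v))$ if and only if $u=v$ in $\Pi_h$.
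\end{lemma}

\begin{proof}
    We begin with a type $\lambda$ that has a negative port $a^-$ and a
    positive port $a^+$ for each letter $a\in A$. For a non-empty word
    $w=a_1\cdots a_m$, define the \emph{chain} $C(w)$ to be the following
    partial diagram. It has nodes $x_1,\ldots,x_m$ of type $\lambda$. For
    each $j<m$, the port $a_j^+$ of $x_j$ is wired to the port $a_{j+1}^-$
    of $x_{j+1}$. The port $a_1^-$ of $x_1$ and the port $a_m^+$ of $x_m$ are
    free, and we call these the left and right ends of the chain. All other
    ports are capped. For each letter $b$, let $J_b$ be the diagram obtained
    from $C(h(b))$ by capping both ends.

    Our wiring system has the following types, listed in increasing order:
    \begin{itemize}
        \item an idle type;
        \item for each letter $b$, a type $\varepsilon_b$ with no ports,
        whose rule consists of one node of type $\varepsilon_b$ together
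        with a copy of $J_b$;
        \item the type $\lambda$, whose rule is the disjoint union of the
        chains $C(h(a))$ over all $a\in A$, where the left and right ends of
        $C(h(a))$ correspond to the ports $a^-$ and $a^+$ respectively.
    \end{itemize}
    The ordering condition of Definition~\ref{d-wiring} is satisfied. We
    define $D(w)$ to be the chain $C(w)$ with its left end anchored and its
    right end capped, together with one idle node and one node of each type
    $\varepsilon_b$.

    Suppose that $w'$ is obtained from $w=a_1\cdots a_m$ by replacing the
    letter $a_j$ with $h(a_j)$. If we expand the node $x_j$ of $D(w)$, then
    the chain $C(h(a_j))$ takes its place, and each of the other chains
    $C(h(b))$ has both ends capped. The result is $D(w')$ together with one
    copy of $J_b$ for each $b\neq a_j$. We obtain the same diagram from
    $D(w')$ by expanding the node of type $\varepsilon_b$ once for each
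    $b\neq a_j$. By Corollary~\ref{c-criterion} we have
    $M(D(w))\cong M(D(w'))$. If $u=v$ in $\Pi_h$ then $u$ and $v$ are related
    by a finite sequence of such replacements and their inverses, and so
    $M(D(u))\cong M(D(v))$.

    For the converse, observe that any expansion of $D(w)$ has exactly one
    anchored port, from which we can \emph{read} a word as follows. Whenever
    we are at a port $a^-$ of some node, we write down the letter $a$ and
    move to the port $a^+$ of the same node. If this port is capped we stop;
    otherwise we follow its wire to another negative port and continue.

    The word that we read depends only on the isomorphism class of the
    diagram, and for $D(w)$ it is $w$. Expanding a node replaces each letter
    $a$ that was read at that node with $h(a)$, and changes nothing else.
    The word read from any expansion of $D(w)$ is therefore equal to $w$ in
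    $\Pi_h$. If $M(D(u))\cong M(D(v))$, then $D(u)$ and $D(v)$ have
    isomorphic expansions by Corollary~\ref{c-criterion}, and so $u=v$ in
    $\Pi_h$.
\end{proof}

We turn now to the algebra. A relation $z=zr$ says that $r$ is trivial,
provided that we are allowed to cancel $z$. We therefore use one extra
letter $z_j$ for each relator, and one further letter $c$ whose relation
makes all of these cancellations possible.

\begin{lemma} \label{l-monoid}
    For every finitely presented group $G$ there is a substitution $h$, a
    letter $c$, and a computable map $w\mapsto\pad{w}$ from words in the
    generators of $G$ and their inverses to non-empty words over the
    alphabet of $h$, such that $w=1$ in $G$ if and only if $\pad{w}=c$ in
    $\Pi_h$.
\end{lemma}

\begin{proof}
    Let $\Sigma$ be a non-empty finite set of generators of $G$ together
    with their formal inverses. By including the relators $ss^{-1}$, we can
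    present $G$ as a monoid with generators $\Sigma$ and relations
    $r_1=1,\ldots,r_n=1$, where each $r_j$ is a non-empty word over $\Sigma$.
    Our alphabet is $A=\Sigma\sqcup\{z_1,\ldots,z_n,c\}$. For a word
    $w=y_1\cdots y_m$ over $A\setminus\{c\}$, let
    \[ \pad{w}=c\,y_1\,c\,y_2\,c\cdots c\,y_m\,c, \]
    where the empty word gives just $c$. Define $h$ by
    \begin{align*}
        h(s) &= s && \text{for $s\in\Sigma$},\\
        h(z_j) &= z_j\,c\,s_1\,c\,s_2\cdots c\,s_m
            && \text{where $r_j=s_1\cdots s_m$},\\
        h(c) &= c\,\pad{z_1z_2\cdots z_n\,z_n\cdots z_2z_1}\,c.
    \end{align*}

    The map that fixes $\Sigma$ and sends $c$ and every $z_j$ to the
    identity respects all of the relations $a=h(a)$. It therefore defines a
    homomorphism $\Pi_h\to G$, which sends $\pad{w}$ to $w$ for every word
    $w$ over $\Sigma$. So if $\pad{w}=c$ in $\Pi_h$ then $w=1$ in $G$.

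    For the converse we work in $\Pi_h$. The word $h(c)$ begins and ends
    with $cc$, and so $c=c^2\alpha=\beta c^2$ for some
    $\alpha,\beta\in\Pi_h$. Let $e=c\alpha$. Then
    \[ \beta c=\beta c^2\alpha=c\alpha=e,\qquad
       ce=c^2\alpha=c,\qquad ec=\beta c^2=c, \]
    and hence $e^2=(ec)\alpha=e$. The set $L=e\Pi_h e$ is therefore a monoid
    with identity $e$, and it contains $c$. Since
    $c(e\alpha e)=e=(e\beta e)c$, the element $c$ is a unit of $L$.

    For each letter $y\neq c$, let $[y]=eyc\in L$. Because $ce=c$, we have
    \begin{equation} \label{e-pad}
        \pad{y_1\cdots y_m}=c\,[y_1]\cdots[y_m].
    \end{equation}
    The relation $c=h(c)$ now shows that
    \[ [z_1][z_2]\cdots[z_n]\,[z_n]\cdots[z_2][z_1]=c^{-2} \]
    is a unit of $L$. In any monoid, if $pqp$ is a unit then $p$ has both a
    left and a right inverse, and so both $p$ and $q$ are units. Working
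    inwards through the product above, we find that every $[z_j]$ is a unit
    of $L$.

    If $r_j=s_1\cdots s_m$, then the relation $z_j=h(z_j)$ gives
    $[z_j]=[z_j][s_1]\cdots[s_m]$. Cancelling the unit $[z_j]$ leaves
    $[s_1]\cdots[s_m]=e$. It follows that $s\mapsto[s]$ extends to a monoid
    homomorphism $G\to L$. If $w=y_1\cdots y_m$ is trivial in $G$ then
    $[y_1]\cdots[y_m]=e$, and so $\pad{w}=c$ by \eqref{e-pad}.
\end{proof}

Our main result is now a matter of combining these reductions.

\begin{theorem} \label{t-main}
    There is a topological 3-automaton $\aut_*$, describing an orientable
    open 3-manifold $M_*$, for which no algorithm can decide whether a given
    topological 3-automaton $\aut$ satisfies $M(\aut)\cong M_*$. This remains
    true if we only allow inputs $\aut$ that agree with $\aut_*$ except for
    the initial state and the arrows leaving it.

    In particular, the homeomorphism problem for 3-manifolds given by
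    topological automata is undecidable.
\end{theorem}

\begin{proof}
    Let $G$ be a finitely presented group with undecidable word problem.
    Apply Lemma~\ref{l-monoid} to obtain a substitution $h$ and a letter $c$,
    and apply Lemma~\ref{l-encode} to obtain a wiring system. Fix blocks for
    this system as in Section~\ref{s-expand}. Using the automata of
    Lemma~\ref{l-automaton}, let $\aut_*=\aut_{D(c)}$, so that $M_*\cong M(D(c))$.

    Given a word $w$ in the generators of $G$ and their inverses, we can
    compute the automaton $\aut=\aut_{D(\pad{w})}$. This agrees with $\aut_*$
    except for its initial state and the arrows leaving it, and
    \[ M(\aut)\cong M_*
       \quad\Longleftrightarrow\quad \pad{w}=c \text{ in } \Pi_h
       \quad\Longleftrightarrow\quad w=1 \text{ in } G. \]
    An algorithm for recognising $M_*$ would therefore solve the word
    problem in $G$.
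\end{proof}

We close with some remarks on the proof:
\begin{itemize}
    \item We never need an effective version of Theorem~\ref{t-myers}. The
    blocks are chosen once, and form a finite part of the description of the
    reduction.

    \item The undecidability does not come from homeomorphisms that are
    complicated at infinity. Whenever two of our inputs are homeomorphic,
    the proof gives a homeomorphism that identifies blocks with blocks
    outside a compact set. What cannot be computed is how large this compact
    set must be.

    \item The number of $S^2\times S^1$ summands and the number of nodes
    both grow without bound as we expand, and our argument relies on this
    setting. It remains open whether the homeomorphism problem is decidable
    for automata that describe irreducible manifolds, or for automata that
    describe manifolds with finitely many ends.
\end{itemize}

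\end{document}
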